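\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp difference Picard theorems for holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H30, Secondary 30D35, 39A45}
\keywords{Holomorphic curve, forward invariant preimage, Casorati determinant, Borel's theorem}

\begin{abstract}
Let $n+p$ hyperplanes in general position have preimages under $f:\C\to\P^n$ that are forward invariant for $z\mapsto z+1$. If $\limsup r^{-1}\log T_f(r)<1/(6n(n+1))$, then $f$ is periodic or lies in a complex linear subspace of dimension $n+1-p$. The dimension is optimal, and so is the order $n^{-2}$ for each fixed $p\ge2$. The smaller dimension $[n/p]$, stated by Halburd, Korhonen and Tohge for hyper-order less than one, fails whenever $1<p<n$. We prove it for invariant preimages, up to the growth rate $2\pi/[(n+2)^2/4]$, which is exact for $p=2$ and every $n$. For $2n+1$ hyperplanes we obtain periodicity up to a rate of the optimal order $1/n$.
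\end{abstract}

\maketitle

\section{Introduction}

Fujimoto \cite{F72} and Green \cite{G} extended Picard's theorem by showing that a holomorphic curve $f:\C\to\P^n$ which omits $n+p$ hyperplanes in general position spans a subspace of dimension at most $[n/p]$. This paper concerns the difference version of their theorem, in which the hyperplanes may be met, but only along forward orbits of a translation $\tau(z)=z+c$, $c\ne0$.

We identify a hyperplane $H$ with a linear form and $f$ with a reduced representation, and always assume that $H(f)\not\equiv0$. The preimage of $H$ is \emph{forward invariant} if $\ord_{z+c}H(f)\ge\ord_zH(f)$ for all $z$, and \emph{invariant} if equality always holds. For an intersection of hyperplanes the minimum of the orders is used. Let $\Per_c$ be the field of meromorphic functions of period $c$. The curve lies in a \emph{subspace over $\Per_c$ of dimension $d$} if its coordinates span a space of dimension at most $d+1$ over $\Per_c$. In terms of the Cartan characteristic $T_f$, put
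\[
\lambda(f)=\limsup_{r\to\infty}\frac{\log^+T_f(r)}{r},\qquad
\underline\lambda(f)=\liminf_{r\to\infty}\frac{\log^+T_f(r)}{r}.
\]
Every curve of hyper-order less than one has $\lambda(f)=0$.

Halburd, Korhonen and Tohge \cite[Theorem 1.1]{HKT} state that a curve of hyper-order less than one, for which $n+p$ hyperplanes in general position have forward invariant preimages, lies in a subspace over $\Per_c$ of dimension at most $[n/p]$. This bound reappears for periodic moving hyperplanes in \cite{KLT} and in several variables in \cite{CK}. The underlying logarithmic difference lemma was extended to $\underline\lambda=0$ by Zheng and Korhonen \cite{ZK}. The dimension bound, however, needs correcting.

\begin{example}\label{ex}
Let $c=1$, $G(z)=1/\Gamma(1-2z)$ and
\[
f=[1:G:2zG:-(2z+1)G],
\]
a curve of order one in $\P^3$. It omits the hyperplanes $x_0=0$ and $x_0+x_1+x_2+x_3=0$. With $Y=\{\frac12,1,\frac32,\dots\}$, the preimages of $x_1=0$, $x_2=0$ and $x_3=0$ are $Y$, $Y\cup\{0\}$ and $Y\cup\{-\frac12\}$. All these points are simple, so five hyperplanes in general position have forward invariant preimages. Since $G(z+1)=2z(2z+1)G(z)$, for generic $z$ the sequence $G(z+l)$ grows faster than any power of $l$. Hence $1,G,zG$ are linearly independent over $\Per_1$, and $f$ lies in no subspace over $\Per_1$ of dimension $[3/2]=1$.
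\end{example}

The gap is in the proof of \cite[Lemma 3.3]{HKT}: removing the common zeros of a subfamily, here $G,2zG,(2z+1)G$, can destroy forward invariance. Our main result gives the correct dimension, and it allows $T_f$ to grow exponentially.

\begin{theorem}\label{main}
Let $p\in\{1,\dots,n+1\}$, and let $n+p$ hyperplanes in general position have forward invariant preimages under $f:\C\to\P^n$. Suppose that
\begin{equation}\label{growth}
|c|\,\lambda(f)<\frac1{6n(n+1)}.
\end{equation}
\begin{itemize}
\item[(i)] Either $f$ has period $c$, or $f(\C)$ is contained in a complex projective subspace of dimension $n+1-p$.
\item[(ii)] If, moreover, each intersection of $p+1$ of the hyperplanes has an invariant (for instance, empty) preimage, then $f$ lies in a subspace over $\Per_c$ of dimension $[n/p]$.
\end{itemize}
Condition \eqref{growth} may be replaced by $|c|\,\underline\lambda(f)<\kappa_n$, where $\kappa_n>0$ depends only on~$n$.
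\end{theorem}

For $p=n+1$ the curve is periodic, so the Picard theorem of \cite{HKT} for $2n+1$ hyperplanes is true. For large $n$ it holds under a still weaker growth condition.

\begin{theorem}\label{picard}
If $2n+1$ hyperplanes in general position have forward invariant preimages under $f:\C\to\P^n$ and $|c|\,\lambda(f)<1/(40n)$, then $f$ has period $c$.
\end{theorem}

For invariant preimages we find an exact constant.

\begin{theorem}\label{inv}
If $n+p$ hyperplanes in general position have invariant preimages under $f:\C\to\P^n$ and
\[
|c|\,\underline\lambda(f)<\frac{2\pi}{[(n+2)^2/4]},
\]
then $f$ lies in a subspace over $\Per_c$ of dimension $[n/p]$.
\end{theorem}

The dimension $n+1-p$ is attained over $\Per_c$, by a curve of finite order, for every choice of the hyperplanes. It exceeds $[n/p]$ exactly when $1<p<n$. For each fixed $p\ge2$ the right side of \eqref{growth} is optimal up to a factor independent of $n$. The order $1/n$ in Theorem~\ref{picard} is also optimal. For $p=2$ and every $n$, Theorem~\ref{inv} becomes false if equality is allowed. We do not determine the best numerical constants in Theorems \ref{main} and \ref{picard}, or the order of the critical rate for intermediate $p$.

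Section \ref{borel} states two difference analogues of Borel's theorem and prepares the algebra. Section \ref{est} contains the analytic estimates, and Section \ref{sharp} the examples. The proofs occupy Sections \ref{pfA}--\ref{pfmain}.

\section{Difference analogues of Borel's theorem}\label{borel}

From now on $c=1$, $\Per=\Per_1$, $\overline g(z)=g(z+1)$ and $g^{[l]}(z)=g(z+l)$. Let $h_1,\dots,h_q$ be non-zero entire functions and put $u_j=\overline h_j/h_j$. The zeros of $h_j$ are forward invariant if and only if $u_j$ is entire.

Independence, rank and bases of sets of indices refer to the $h_j$ over $\Per$. A \emph{circuit} is a minimal dependent set. The family is \emph{connected} if it cannot be split into two non-empty parts whose spans meet only in $0$. Every family splits into connected \emph{components}, whose spans form a direct sum, and any two indices of a component lie in a common circuit \cite[Chapter 4]{O}.

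\begin{theorem}\label{A}
Let $h_1,\dots,h_q$ have forward invariant zeros and no common zero. If the family is connected and has rank $d+1\ge2$, then $h=[h_1:\dots:h_q]$ satisfies
\[
\lambda(h)\ge\frac1{6d(d+1)}\qquad\text{and}\qquad\underline\lambda(h)\ge\kappa(q)>0.
\]
\end{theorem}

\begin{theorem}\label{B}
Let $h_1,\dots,h_m$, $m\ge2$, have invariant zeros. If $h_i/h_j\notin\Per$ and $\underline\lambda(h_i/h_j)<2\pi/[m^2/4]$ whenever $i\ne j$, then $h_1,\dots,h_m$ are linearly independent over $\Per$.
\end{theorem}

These theorems will be applied through the following lemma.

\begin{lemma}\label{split}
Let $H_1,\dots,H_q$, $q=n+p$, be in general position, and put $h_j=H_j(f)$ and $V=\{(H_j(x))_j:x\in\C^{n+1}\}$. Let $J$ be a non-empty proper union of components, and let $h_J$ be the vector $(h_j)_j$ with the entries outside $J$ replaced by $0$. Then $p\le|J|\le n$, and $h_J$ takes its values in a subspace of $V$ of dimension $|J|-p+1$.
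\end{lemma}

\begin{proof}
If a form $\sum b_jx_j$ vanishes on $V$, then $\sum_{j\in J}b_jh_j=-\sum_{j\notin J}b_jh_j$, so both sides vanish. Thus $h_J(z)\in V$. A non-zero vector of $V$ has at most $n$ zero entries. Applied to $J$ and its complement, this gives $p\le|J|\le n$. The vectors of $V$ vanishing outside $J$ form a space of dimension $n+1-(q-|J|)$.
\end{proof}

For the rest of this section assume the hypotheses of Theorem \ref{A}. As in \cite{HKT}, the main tool is the Casorati determinant. Put
\[
C_I=\det\bigl(h_j^{[l]}\bigr)_{0\le l<|I|,\ j\in I},\qquad D_I=C_I\Big/\prod_{j\in I}h_j=\det\bigl(h_j^{[l]}/h_j\bigr).
\]
Then $D_I$ is entire, and $D_I\not\equiv0$ if and only if $I$ is independent (Casorati's criterion; see \cite[Section 3]{CK}). Let $|I|=k+1$ and let $i$ be any index. The function $P_{k,i}=\prod_{l=0}^k(h_i^{[l]}/h_i)$ is a product of at most $k^2$ factors $u_i^{[l]}$ with $0\le l<k$. Dividing row by row, we see that $D_{I,i}=D_I/P_{k,i}$ is a polynomial in shifts of the $u_j/u_i$, and
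\begin{equation}\label{det}
\log^+|D_{I,i}|\le\sum_{j\in I\setminus\{i\}}\ \sum_{0\le l<k}\log^+\bigl|(u_j/u_i)^{[l]}\bigr|+O(1).
\end{equation}

A circuit $Z$ carries a relation $\sum_{j\in Z}A_jh_j=0$ with $A_j\in\Per\setminus\{0\}$. Shifting it gives
\begin{equation}\label{rel}
\sum_{j\in Z}A_jh_j\cdot\bigl(h_j^{[l]}/h_j\bigr)=0\qquad(l\ge0).
\end{equation}
By Cramer's rule, for $i,j\in Z$,
\begin{equation}\label{s}
s^Z_{ij}:=\frac{A_ih_i}{A_jh_j}=\pm\frac{D_{Z\setminus\{i\}}}{D_{Z\setminus\{j\}}},\qquad
\overline{s^Z_{ij}}\Big/s^Z_{ij}=\frac{u_i}{u_j}.
\end{equation}
Put $E(z)=\sum_{Z,i,j}|\ord_zs^Z_{ij}|$. The next proof uses a chain of minimal relations, in the manner of Brownawell and Masser \cite{BM}.

\begin{lemma}\label{count}
For each $j$ there are independent sets $I_1,I_2,\dots$ with $\sum_t(|I_t|-1)=d$ such that $D=\prod_tD_{I_t}$ has the following property. If $w\ge0$ tends to $0$ at infinity, then
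\[
\sum_zw(z)\ord_zu_j\le\sum_z\bigl(w(z-1)-w(z)\bigr)^+\ord_zD+\sum_z\bigl(w(z)-w(z-1)\bigr)^+E(z).
\]
\end{lemma}

\begin{proof}
Let $Q_0=\{j\}$. As long as $Q_{t-1}$ is not the whole index set, choose a circuit $Z_t$ which meets both $Q_{t-1}$ and its complement, with $I_t=Z_t\setminus Q_{t-1}$ as small as possible. Put $Q_t=Q_{t-1}\cup I_t$. The set $I_t$ is independent. Each proper subset of it is independent modulo the span of $Q_{t-1}$, since otherwise its union with a basis of $Q_{t-1}$ would contain a circuit contradicting minimality. So the rank rises by $|I_t|-1$, and $\sum(|I_t|-1)=d$.

Fix $z$ and an integer $L\ge1$, and let $x_i=\ord_{z+L}h_i-\ord_zh_i\ge0$. Some $h_i(z+L)$ is non-zero, so $\min x_i=0$. Solve the first $|I_t|$ equations \eqref{rel} of $Z_t$ for the terms $A_ih_i$, $i\in I_t$. For each such $i$ this expresses $D_{I_t}$ as a combination, with entire coefficients, of the $s^{Z_t}_{ai}$ with $a\in Z_t\cap Q_{t-1}$. Hence for one of these $a$,
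\[
x_a-x_i=\ord_{z+L}s^{Z_t}_{ai}-\ord_zs^{Z_t}_{ai}\le\ord_{z+L}D_{I_t}+|\ord_zs^{Z_t}_{ai}|.
\]
This bounds $\min_{Q_{t-1}}x-\min_{Q_t}x$. Summing over $t$, we get
\[
\sum_{l=0}^{L-1}\ord_{z+l}u_j=x_j\le\ord_{z+L}D+E(z).
\]
Apply this to every maximal run $z,\dots,z+L-1$ in the set $\{w>y\}$, and integrate over $y>0$.
\end{proof}

Let $\mathcal G$ be the finite family of all $u_i/u_j$, all $s^Z_{ij}$, and all $D_{I,i}$ with $I$ independent. Regarding divisors as measures and writing $dA$ for area measure, we set
\begin{equation}\label{mu}
\mu=\sum_j\dv u_j+\sum_{g\in\mathcal G}\Bigl(\bigl|\log|g|\bigr|\,dA+|\dv g|\Bigr).
\end{equation}

\section{Logarithmic difference estimates}\label{est}

Let $\psi$ be a difference of subharmonic functions in $\C$, with Riesz charge $\mu_\psi=\Delta\psi/2\pi$.

\begin{lemma}\label{kernel}
For $\ell>0$ there are kernels $k_1,k_2\ge0$ supported in $|z|\le\ell+1$, with integrals at most $4/(\pi\ell)$ and $8\ell/3$ respectively, such that
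$|\overline\psi-\psi|\le|\psi|*k_1+|\mu_\psi|*k_2$ almost everywhere.
\end{lemma}

\begin{proof}
On $|z|<\ell$ put $K_1=1/(\pi\ell^2)$ and $K_2=\log(\ell/|z|)-\frac12(1-|z|^2/\ell^2)$, and let both vanish elsewhere. Jensen's formula gives $\psi=\psi*K_1-\mu_\psi*K_2$. Take $k_i=|\overline K_i-K_i|$. Its integral is at most the total variation of $\partial_xK_i$, which is $4/(\pi\ell)$ for $i=1$ and $8\ell/3$ for $i=2$.
\end{proof}

We integrate this inequality in two ways. First, let $M(r,\psi)$ be the mean of $\psi$ on $|z|=r$, let $N(r,\sigma)=\int_1^r\sigma(\{|z|\le t\})\,dt/t$, and let $T(r,\psi)=M(r,\psi^+)+N(r,\mu_\psi^-)$. For meromorphic functions we use the usual Nevanlinna notation, also with integration from $1$. If $\sigma'$ is the translate of a positive measure $\sigma$ by an integer $l$, comparison of the integrands gives $N(r,\sigma')\le2N(r+|l|,\sigma)$ for large $r$. Up to a constant, $T(r,\psi)$ is the counting function of the positive measure $\mu_{\psi^+}+\mu_\psi^-$. Therefore
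\begin{equation}\label{shift}
T(r,\psi^{[l]})\le2T(r+|l|,\psi)+O(1).
\end{equation}
For fixed $\ell\ge2$ we also have, with an absolute constant $C$,
\begin{equation}\label{disc}
\frac1\ell\int_r^{r+\ell}M(t,|\overline\psi-\psi|)\,dt\le\frac C\ell\,T(r+4\ell,\psi)+O(1).
\end{equation}
Indeed, integrate Lemma \ref{kernel} over $r\le|z|\le r+\ell$, and use $M(t,|\psi|)\le2T(t,\psi)+O(1)$ and $|\mu_\psi|(\{|z|\le r+3\ell\})\le(Cr/\ell)(T(r+4\ell,\psi)+O(1))$.

Secondly, we use exponential weights near a critical exponent, an idea familiar from Patterson's construction \cite{P}. Let $0<b\le a<\rho\le1/12$. Let $\chi>0$ be smooth and depend only on $\arg z$ for $|z|\ge1$; unless stated otherwise, $\chi=1$. For $z=x+iy$ put
\[
\Phi(z)=\sqrt{a^2y^2+a^2(x^+)^2+b^2(x^-)^2},\qquad
w=\frac{\chi e^{-\Phi}}{e^{-\eta|z|}+\delta e^{\eta|z|}}.
\]
Here $\eta>0$ is fixed and small in terms of $a,b,\rho$, while $\delta\in(0,1]$ will tend to $0$. \emph{Whenever these weights are used, $O(1)$ terms and the meaning of ``large $|z|$'' are independent of $\delta$.}

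We have $b\le|\nabla\Phi|\le a$ and $\partial_x\Phi\ge-b$. Away from $0$, $\nabla\Phi$ is locally Lipschitz with derivatives $O(1/|z|)$. It follows that $\Delta w/w=|\nabla\Phi|^2+O(\eta)+O(1/|z|)$. Let $\nu=\Delta w/2\pi$ outside a large fixed disc, and $\nu=0$ inside it. Then $\nu\ge0$ and $\int(w+\nu)\,dA=O(1)$. For bounded $\zeta$ and large $|z|$,
\begin{equation}\label{w}
\begin{gathered}
\frac{b^2}{4\pi}w\le\nu\le\frac{\rho^2}{2\pi}w,\qquad w(z)-w(z-1)\le2b\,w(z),\\
w(z+\zeta)\le e^{\rho|\zeta|}w(z),\qquad\nu(z+\zeta)\le1.01\,e^{\rho|\zeta|}\nu(z).
\end{gathered}
\end{equation}
Write $\langle\psi\rangle=\int\psi\nu\,dA$ and $\|\psi\|=\langle|\psi|\rangle+\int w\,d|\mu_\psi|$.

\begin{lemma}\label{weighted}
If $\|\psi\|<\infty$ for each $\delta$, then
\begin{equation}\label{JL}
\langle\psi\rangle=\int w\,d\mu_\psi+O(1),\qquad
\langle|\overline\psi-\psi|\rangle\le4\rho\|\psi\|+O(1).
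\end{equation}
\end{lemma}

\begin{proof}
The first formula is Green's identity. A fixed cut-off near $0$ contributes $O(1)$. The contribution of a cut-off near $|z|=R$ tends to $0$ as $R\to\infty$, since $|\nabla w|\le\rho w$ there and $\int|\psi|w\,dA<\infty$. For the second, integrate Lemma \ref{kernel} with $\ell=1/\rho$ against $\nu$, and use \eqref{w} and $1.01\,e^{1+\rho}\cdot4/\pi<4$.
\end{proof}

For meromorphic $g$, let $\bN(g)$ be the sum of $w$ over the poles of $g$, with multiplicity, and let $\bT(g)=\langle\log^+|g|\rangle+\bN(g)$. Then $\bT$ satisfies the usual inequalities for sums and products. If $\|\log|g|\|$ is finite, \eqref{JL} gives $\bT(1/g)=\bT(g)+O(1)$ and $\|\log|g|\|=2\bT(g)+O(1)$.

\section{Sharpness of Theorems \ref{main}--\ref{inv}}\label{sharp}

In the first two examples $H_1,\dots,H_{n+p}$ are arbitrary hyperplanes in general position.

\begin{example}[The dimension]
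Let $p\le n$. Take a basis $a_0,\dots,a_{n-p}$ of the common kernel of the $H_j$ with $j>n$, and a vector $v\ne0$ annihilated by $H_1,\dots,H_n$. Put
\[
P(z)=\sum_kz^ka_k,\qquad Q=z\prod_{j\le n}H_j(P)\not\equiv0,\qquad G(z)=\prod_{Q(\alpha)=0}\frac1{\Gamma(\alpha+1-z)},
\]
counting the roots with multiplicity. Then $\overline G/G$ is a constant multiple of $Q$. Let $f=v+GP$. For $j>n$, $H_j(f)$ is a non-zero constant. For $j\le n$, $H_j(f)=GH_j(P)$ divides its shift. So all the preimages are forward invariant, and $f$ has finite order. As in Example \ref{ex}, the functions $1,G,zG,\dots,z^{n-p}G$ are independent over $\Per$. Thus $f$ lies in no subspace over $\Per$ of dimension less than $n+1-p$.
\end{example}

\begin{example}[The growth in Theorems \ref{main} and \ref{inv}]
Let $p\ge2$ and suppose that $m=[(n+p)/(p-1)]\ge3$. Put $m_1=[m/2]$, $m_2=m-m_1$, $L=m_1m_2=[m^2/4]$ and $g=\exp(e^{2\pi iz/L})$. We average over roots of unity, as in the examples for Waring's problem in \cite{NS}. For $\omega^{m_1}=1$ let
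\[
y_\omega=\frac1{m_1}\sum_{l=0}^{L-1}\omega^{-l}g^{[l]},\qquad\text{so that}\qquad
\overline y_\omega=\omega y_\omega,\quad\sum_\omega y_\omega=\sum_{k=0}^{m_2-1}g^{[km_1]}.
\]
By Borel's theorem $y_\omega\not\equiv0$. Denote the $m$ functions $-y_\omega$ and $g^{[km_1]}$ by $g_1,\dots,g_m$. They have invariant zeros, their sum is $0$, and the quotients $\overline g_i/g_i$ are distinct. By Theorem \ref{B}, any $m-1$ of them are independent over $\Per$.

Let $V$ be as in Lemma \ref{split}, and let $e_j$ be the images of the standard basis vectors in $\C^{n+p}/V$. Any $p-1$ of them form a basis. Split the indices into sets $J_1,\dots,J_m$ of size at least $p-1$. Let $\Pi$ be the space of $x\in\C^{n+p}$ for which $\sum_{j\in J_i}x_je_j$ is independent of $i$. Take a basis $(v_k)$ of $\Pi$, and put $x(z)=\sum_ke^{2\pi ikz}v_k$ and $h_j=x_j(z)g_i$ for $j\in J_i$. Then $h(z)\in V$.

If a form $\sum b_jx_j$ annihilates $h$, then $\sum_{j\in J_i}b_jx_j$ is independent of $i$ for every $x\in\Pi$. Taking $x$ supported in one $J_i$ shows that $b_j=\beta_i(e_j)$ on $J_i$ for a linear form $\beta_i$. Taking general $x$ shows that the $\beta_i$ coincide. So the form vanishes on $V$, and the values of $h$ span $V$.

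After the invariant divisor of common zeros is removed, $h_j=H_j(f)$ for a non-periodic curve $f$, contained in no hyperplane, with invariant preimages and
\[
\lambda(f)\le\frac{2\pi}{[m^2/4]}=O(p^2/n^2).
\]
For $p=2$ we have $m=n+2$, and $f$ is non-degenerate even over $\Per$.
\end{example}

\begin{example}[The growth in Theorem \ref{picard}]
Let $n+1$ be prime, $g=\exp(e^{2\pi iz/(n+1)})$ and $f=[g:\overline g:\dots:g^{[n]}]$. The coordinate hyperplanes and the hyperplanes $\sum_l\omega^{-l}x_l=0$, $\omega^{n+1}=1$, are in general position, because no minor of the Fourier matrix of prime order vanishes (see \cite{EI} and \cite[Section 7]{HKT}). All $2n+2$ preimages are invariant and $\lambda(f)=2\pi/(n+1)$, but $f$ does not have period $1$.
\end{example}

\section{The proof of Theorem \ref{A}}\label{pfA}

\subsection*{The bound for $\underline\lambda$}
Let $S(r)=\sum_jN(r,1/u_j)+\sum_{i,j}T(r,u_i/u_j)$. If all $u_i/u_j$ were constant, then by \eqref{s} so would be all $s^Z_{ij}$. This would give $u_i=u_j$ for all $i,j$, and rank one. Hence $S(r)\to\infty$.

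Below, $C$ depends only on $q$, the number $\ell\ge q$ is fixed, and $r$ is large. By \eqref{det}, \eqref{s} and \eqref{shift}, both $T(r,g)$ for $g\in\mathcal G$ and $N(r,1/D_I)$ for independent $I$ are at most $CS(r+q)$.

Let $w_r(z)=\log^+(r/t)$, where $t=\max\{|z|,1\}$. The difference $|w_r(z)-w_r(z-1)|$ is at most $2/t$, and it vanishes for $t\ge r+1$. By concavity, $t\log((r+2\ell)/t)\ge\ell$ on $[1,r+1]$. So the difference is at most $(2/\ell)w_{r+2\ell}(z)$, and Lemma \ref{count} gives
\[
N(r,1/u_j)\le(C/\ell)S(r+3\ell).
\]
Next, \eqref{disc} with $\psi=\log|s^Z_{ij}|$ gives
\[
T(r,u_i/u_j)\le\frac1\ell\int_r^{r+\ell}T(t,u_i/u_j)\,dt\le N(r+\ell,1/u_j)+\frac C\ell S(r+5\ell).
\]
For a suitable $\ell=\ell(q)$ we therefore have $S(r+5\ell)\ge2S(r)$ for all large $r$. Hence
\begin{equation}\label{exp}
\liminf_{r\to\infty}r^{-1}\log S(r)\ge\kappa(q):=(\log2)/(5\ell).
\end{equation}
Since $S(r)\le CT_h(r+1)$, we obtain $\underline\lambda(h)\ge\kappa(q)$.

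\subsection*{The bound for $\lambda$}
Put $\rho=1/(6d(d+1))$ and suppose that $\lambda(h)<\rho_1<\rho_0<\rho$. The measure \eqref{mu} satisfies $\mu(\{|z|\le r\})=O(e^{\rho_1r})$, and by \eqref{exp} it grows at least exponentially.

Let $\varepsilon\in(0,\rho_0)$ be small in terms of $q$. Move $(a,b)$ linearly from $(\rho_0,\rho_0)$ to $(\rho_0,\varepsilon)$, and then linearly towards $(0,0)$. Along this path $\int e^{-\Phi}d\mu$ increases. It is finite near the start and infinite near the end. Fix $(a,b)$ at the transition. Then $a=\rho_0$ or $0<b\le\varepsilon$. For every small $\eta$, the integral $\int w\,d\mu$ is finite for $\delta>0$, and it tends to $\infty$ as $\delta\to0$ by monotone convergence. Put
\[
S=\max_{i,j}\bigl(\bN(1/u_i)+\langle\log^+|u_j/u_i|\rangle\bigr).
\]

By \eqref{w}, a shift by $0\le l<d$ multiplies the weighted integrals by at most $1.01e^{\rho(d-1)}<1.04$, up to $O(1)$. If $I$ is independent and $|I|=k+1$, then \eqref{JL} gives
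\begin{equation}\label{JD}
\bN(1/D_I)=\bN(1/P_{k,i})+\langle\log|D_{I,i}|\rangle+O(1).
\end{equation}
Taking $i\in I$ and using \eqref{det}, we get
\begin{equation}\label{ND}
\bN(1/D_I)\le1.04\,k^2S+O(1).
\end{equation}
For a circuit $Z$ with $k+2$ elements, \eqref{s}, \eqref{JD} and \eqref{det} similarly give
\begin{equation}\label{Ts}
\begin{split}
\bT(s^Z_{ij})&\le\bN(1/P_{k,i})+\bigl\langle\log\max\{|D_{Z\setminus\{i\},i}|,|D_{Z\setminus\{j\},i}|\}\bigr\rangle+O(1)\\
&\le1.04\,d(d+1)S+O(1).
\end{split}
\end{equation}
These estimates show that $\int w\,d\mu=O(S+1)$, so $S\to\infty$ as $\delta\to0$.

We claim that
\begin{equation}\label{quarter}
\bN(1/u_j)\le S/4+O(1).
\end{equation}
If $b\le\varepsilon$, then Lemma \ref{count}, \eqref{w}, \eqref{ND} and \eqref{Ts} yield
\[
\bN(1/u_j)\le1.04(e^\rho-1)d^2S+\varepsilon C(q)S+O(1).
\]
The first coefficient is less than $0.19$, so \eqref{quarter} holds by the choice of $\varepsilon$.

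If $a=\rho_0$, let $\Omega_r$ be the set of points at distance at most $r$ from the negative real axis. On an orbit $z+\Z$ that meets $\Omega_r$, let $z^*$ be the first point to the right of $\Omega_r$. Then $|z^*|\le r+1$, and $u_j$ has at most $\ord_{z^*}h_j$ zeros on the part of the orbit in $\Omega_r$. So $u_j$ has $O(e^{\rho_1r})$ zeros in $\Omega_r$. Outside $\Omega_r$ we have $w\le e^{-(1-\eta/b)\Phi}\le e^{-(1-\eta/b)\rho_0r}$. For small $\eta$ it follows that $\bN(1/u_j)=O(1)$, and \eqref{quarter} holds again.

Finally, by \eqref{JL}, \eqref{s}, \eqref{Ts} and \eqref{quarter},
\begin{align*}
\bN(1/u_i)+\langle\log^+|u_j/u_i|\rangle
&=\tfrac12\Bigl(\bN(1/u_i)+\bN(1/u_j)+\bigl\langle\bigl|\log|u_j/u_i|\bigr|\bigr\rangle\Bigr)+O(1)\\
&\le S/4+4\rho\cdot1.04\,d(d+1)S+O(1).
\end{align*}
Thus $S\le0.95S+O(1)$, which contradicts $S\to\infty$. \qed

\section{The proof of Theorem \ref{B}}\label{pfB}

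Let $L=[m^2/4]$ and suppose that the $h_j$ are dependent. The $u_j$ are distinct and have no zeros. As in uniqueness theory \cite{F75}, we work with units modulo constants. Let $\Lambda$ be the space of entire functions modulo additive constants. By Borel's theorem, the ring $\mathcal R$ of finite sums of zero-free entire functions is the direct sum of the lines $\C e^x$, $x\in\Lambda$. The $x$ which occur in an element are its \emph{exponents}.

By \eqref{rel}, the matrix $(h_j^{[l]}/h_j)_{l\ge0,\,j}$ over the domain $\mathcal R$ has rank less than $m$. So there are $\gamma_j\in\mathcal R$, not all zero, with
\begin{equation}\label{gam}
\sum_j\gamma_j\,h_j^{[l]}/h_j=0\qquad(l\ge0).
\end{equation}
Discard the indices with $\gamma_j=0$.

\subsection*{Reduction to trigonometric exponents}
Let $X_j(l)$ be the exponent of $h_j^{[l]}/h_j$, so that $X_j(l+N)-X_j(l)=X_j(N)^{[l]}$. Call $i$ and $j$ equivalent if $X_i(N)=X_j(N)$ for some $N\ge1$. If they are not, then $l\mapsto X_i(l)-X_j(l)$ is injective, so for large $l$ the $i$th and $j$th terms of \eqref{gam} share no exponent. We may therefore keep a single equivalence class, containing the index $1$ say, with a common $N$. Then \eqref{gam} holds for all large $l$.

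Write $u_j/u_1=e^{\phi_j}$. The sum $\sum_{0\le l<N}\phi_j^{[l]}$ is constant, so $\phi_j$ has period $N$. By Schwarz's formula and \eqref{shift},
\[
\max_{|z|\le r}|\phi_j|=O\bigl(r\,T(r+2,h_j/h_1)+r\bigr).
\]
Estimating Fourier coefficients on horizontal segments, we see that each $e^{i\theta z}$ occurring in $\phi_j$ has $|\theta|\le\underline\lambda(h_j/h_1)<2\pi/L$. Let $\mathcal E$ be the span of the $e^{i\theta z}$ with $\theta\in(2\pi/N)\Z$ and $0<|\theta|<2\pi/L$. Then $u_j/u_1=\alpha_j\exp(\overline\psi_j-\psi_j)$ with $\alpha_j\in\C\setminus\{0\}$ and $\psi_j\in\mathcal E$, and the pairs $(\alpha_j,\psi_j)$ are distinct. Absorbing $e^{-\psi_j}$ into $\gamma_j$, we obtain
\begin{equation}\label{trig}
\sum_j\gamma_j\,\alpha_j^l\exp\psi_j^{[l]}=0\qquad(l\ge l_1).
\end{equation}

\subsection*{Choice of leading terms}
Consider the real span in $\Lambda$ of $\mathcal E$ and the exponents of the $\gamma_j$. On it we choose a real linear functional $\xi$ such that:
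\begin{itemize}
\item[(a)] if $\psi=\psi_i-\psi_j\ne0$, then the function $t\mapsto\xi(\psi(\cdot+t))$ takes no value more than twice, counting multiplicities, on a closed real interval of length $L$;
\item[(b)] $\xi$ is injective on the countable group generated by the exponents of the $\gamma_j$ and the integer shifts of the $\psi_j$ and $\psi_j'$.
\end{itemize}
Property (a) holds for a non-zero sinusoid of period greater than $L$. For $N$-periodic functions it survives $C^2$-small perturbations, since it says that the first and second divided differences have no common zero on a compact set of triples. Enumerate the frequencies and put $\xi(\sum a_ke^{i\theta_kz})=\sum\epsilon^k\operatorname{Re}a_k$. For small $\epsilon>0$, each function in (a) is a multiple of such a perturbed sinusoid. So (a) holds on a non-empty open set of functionals, and almost every functional satisfies (b).

Let $c_j$ be the exponent of $\gamma_j$ on which $\xi$ is largest. Collect the indices with the same pair $(c_j,\psi_j)$ into groups $J$, say $k$ groups in all, and put
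\[
b_J(t)=\xi\bigl(c_J+\psi_J(\cdot+t)\bigr).
\]
For $J\ne K$, the difference $b_J-b_K$ has at most two zeros on a closed interval of length $L$. Call an integer $l\ge l_1$ a \emph{tie} if $\max_Jb_J(l)$ is attained more than once.

If the maximum at $l\ge l_1$ is attained by $J$ alone, the leading coefficient in \eqref{trig} gives $\sum_{j\in J}\beta_j\alpha_j^l=0$, with fixed $\beta_j\ne0$. The $\alpha_j$, $j\in J$, are distinct, so this cannot happen for $|J|$ consecutive integers.

If $b_J(l)=b_K(l)$ with $J\ne K$, then $c_J+\psi_J^{[l]}=c_K+\psi_K^{[l]}$ by (b). Extend the functional $\psi\mapsto\xi(\psi')$ from $\mathcal E$ to a linear functional $\xi_1$, and put $y_J=-\xi_1(c_J)$. Using (b) again,
\begin{equation}\label{slope}
b_J'(l)-b_K'(l)=y_J-y_K\ne0.
\end{equation}

\subsection*{Counting}
Let $l_0$ be a tie if there is one, and let $l_0=l_1$ otherwise. List the groups which successively give the maximum on subintervals of $[l_0,l_0+L]$. If an endpoint is a tie, include also the group which gives the maximum just outside it. In the resulting word adjacent letters differ, and there is no subsequence $JKJK$ with $J\ne K$. It is thus a Davenport--Schinzel sequence \cite{DS}.

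By \eqref{slope}, every tie produces an \emph{ascent}, that is, an adjacent pair $JK$ with $y_J<y_K$. There are at most $k-1$ ascents. Indeed, the letter whose first occurrence comes last occurs only once. Deleting it, and merging its neighbours if they are equal, removes at most one ascent, and induction applies.

The letters immediately preceding the occurrences of $J$ are distinct. So $J$ occurs at most $k-1$ times outside the first position. Each occurrence accounts for at most $|J|-1$ integers that are not ties, and $\sum(|J|-1)\le m-k$.

If $l_0$ is a tie, the first letter accounts for no such integer. Counting the integers of the interval gives
\[
L+1\le(k-1)+(k-1)(m-k)=(k-1)(m-k+1)\le L.
\]
If there are no ties, it gives $L+1\le k(m-k)\le L$. Both are impossible. \qed

\section{The proof of Theorem \ref{picard}}\label{pfpicard}

Let $q=2n+1$, $\rho=1/(40n)$ and $h_j=H_j(f)$, and suppose that $f$ is not periodic. The family has rank $d+1\ge2$, and by Lemma \ref{split} it is connected. We shall show that, after modifying $f$, the periodic coefficients of its linear relations are negligible. The Cartan--Nochka method then applies.

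\subsection*{Step 1: removing periodic factors}
Let $K$ be the field generated over $\C$ by all integer shifts of the $u_i/u_j$. By \eqref{s}, $h_j/h_1=A_jg_j$ with $A_j\in\Per$ and $g_j\in K$. Consider the meromorphic vectors $x$ such that $(x_jg_j^{[l]})_j$ takes its values in $V$ for all $l\in\Z$. They form a shift-invariant vector space defined over $K$. Its reduced echelon basis is unique, and so has entries in $K\cap\Per$. The space contains $(A_j)_j$, so a generic complex combination $x$ of this basis has no entry equal to $0$.

Put $B_j=x_j/A_j\in\Per$. Choose a meromorphic $F$ such that the functions $\tilde h_j=B_jh_j/F$ are entire without common zeros. They define a curve with values in $V$, and $\tilde h_i/\tilde h_j\in K$. Given $z$, some $j$ has both $\tilde h_j(z)\ne0$ and $h_j(z+1)\ne0$, since each condition excludes at most $n$ indices. Then $h_j(z)\ne0$ and
\[
\ord_zF=\ord_zB_j=\ord_{z+1}(B_jh_j)\ge\ord_{z+1}F.
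\]
So the zeros of all the $\tilde h_i$ are forward invariant. The quotients $u_i/u_j$ are unchanged, and $\lambda$ has not increased.

We may thus assume that $h_i/h_j\in K$. Put $a=\lambda(f)$. By Theorem \ref{A}, $0<a<\rho$, and $\lambda(g)\le a$ for all $g\in K$. Fix a basis $B_0$ of the family. For every basis $B$ we have $\varpi_B:=C_B/C_{B_0}\in K\cap\Per$. Add these functions to $\mathcal G$ in \eqref{mu}.

\subsection*{Step 2: a local inequality}
Define
\begin{gather*}
\alpha(z)=\sum_{i,j}\int_{|\zeta-z|<1}\bigl|\log|u_i/u_j|\bigr|\,dA(\zeta),\qquad
\beta(z)=\int e^{-2\rho|\zeta-z|}d\mu(\zeta),\\
\gamma(z)=\sum_{j}\sum_\zeta e^{-2\rho|\zeta-z|}\ord_\zeta u_j.
\end{gather*}
We claim that for each $\epsilon>0$ there is a $C_\epsilon$ with
\begin{equation}\label{local}
\alpha\le\epsilon\beta+C_\epsilon(\gamma+1)\quad\text{on }\C.
\end{equation}
Otherwise there are points $z_k$ with $\alpha_k=\alpha(z_k)\to\infty$, $\beta(z_k)=O(\alpha_k)$ and $\gamma(z_k)=o(\alpha_k)$. We pass to limits of logarithms, as in the method of Eremenko and Sodin \cite{ES}. For $g\in\mathcal G$, the functions $\alpha_k^{-1}\log|g(z_k+\cdot)|$ are bounded in $L^1_{\rm loc}$ and have locally bounded Riesz charges. Along a subsequence they converge in $L^1_{\rm loc}$ and almost everywhere. Since $\gamma(z_k)=o(\alpha_k)$, the limits for the $D_{I,i}$ are subharmonic, and the limits $v_{ij}$ for the $u_i/u_j$ are harmonic. The $v_{ij}$ are not all zero, and $v_{ij}=O(e^{2\rho|z|})$ by the mean value property. Partition the indices into classes by the relation $v_{ij}\equiv0$.

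\emph{Case 1: all classes have at most $n$ elements.} Choose $z$ so that the convergence holds at all points of $z+\Z$, and no non-zero $v_{ij}$ vanishes identically on the horizontal line through $z$. By general position, the $n+1$ largest of the $|h_j|$ at any point are within a constant factor of each other. Along a further subsequence, for each integer $l\ge0$ their index set $R_l$ at $z_k+z+l$ is eventually independent of $k$.

If $i,j\in R_l\cap R_{l'}$ and $l<l'$, then $\sum_{l\le t<l'}v_{ij}(z+t)=0$. So $t\mapsto v_{ij}(z+t)$ has a zero in $[l,l'-1]$. For $i,j$ in different classes this function extends to a non-zero entire function of exponential type at most $2\rho$. By Jensen's formula it has at most $(2e\rho+o(1))r$ zeros in $[0,r]$. Each $R_l$ contains at least $n$ pairs from different classes. Hence $n\le\binom{2n+1}2\,2e\rho$, which is false.

\emph{Case 2: a class $J$ has more than $n$ elements.} Take $j\notin J$. Since $J$ spans the family, there is a circuit $Z\subset J\cup\{j\}$ containing $j$. Let $i\in Z\setminus\{j\}$ and $v=v_{ij}\not\equiv0$. By \eqref{det}, the limit for $D_{Z\setminus\{j\},i}$ is bounded above, hence constant. By \eqref{s} and \eqref{det}, the limit $\Psi$ for $D_{Z\setminus\{i\},i}$ then satisfies
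\[
\overline\Psi-\Psi=v,\qquad\Psi^+\le\sum_{0\le l<n}|v^{[l]}|.
\]
If $v$ were constant, $\Psi$ would be constant and $v=0$. So $M(r,|v|)$ increases to $\infty$. By \eqref{disc} and \eqref{shift}, $M(r,|v|)\le(Cn/\ell)M(r+5\ell,|v|)$ for fixed $\ell>n$ and large $r$. Hence $a'=\limsup r^{-1}\log M(r,|v|)$ lies in $(0,2\rho]$.

Use the weights with $\Phi=a'|z|$, and with $3\rho\le1/12$ in place of $\rho$. Then $\|\Psi\|<\infty$, and $\langle|v|\rangle\to\infty$ as $\delta\to0$. But \eqref{JL} and \eqref{w} give $\|\Psi\|=2\langle\Psi^+\rangle+O(1)\le2.2n\langle|v|\rangle+O(1)$, and so
\[
\langle|v|\rangle\le12\rho\|\Psi\|+O(1)\le0.66\langle|v|\rangle+O(1).
\]
This contradiction proves \eqref{local}.

\subsection*{Step 3: the periodic coefficients are negligible}
Now take $\Phi=a|z|$. Put $U=\log\max_j|h_j|$, $\varphi_j=U-\log|h_j|\ge0$ and $\mathcal T=\int w\,d\mu_U$. Then $\mathcal T$ is finite and tends to $\infty$ as $\delta\to0$. By \eqref{JL},
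\begin{equation}\label{fmt}
\langle\varphi_j\rangle+\bN(1/h_j)=\mathcal T+O(1),\qquad\|\varphi_j\|\le2\mathcal T+O(1).
\end{equation}
For small $\varepsilon>0$ consider also the weight $w'=\chi w$, where $\varepsilon\le\chi\le1$. For $|z|\ge1$ we require that $\chi=1$ if $|x|\le\varepsilon|z|$, and $\chi=\varepsilon$ if $|x|\ge2\varepsilon|z|$. Constants $C$ below do not depend on $\varepsilon$ or $\delta$; the $O(1)$ terms may depend on $\varepsilon$.

For large $|z|$ we have $|w'(z-1)-w'(z)|\le C\varepsilon w(z)$, since there either $|\partial_x\log w'|\le C\varepsilon$ or $\chi=\varepsilon$. Therefore
\[
Y:=\sum_{j,z}w'(z)\ord_zu_j=\sum_{j,z}\bigl(w'(z-1)-w'(z)\bigr)\ord_zh_j\le C\varepsilon\mathcal T+O(1).
\]
As $\mathcal G\subset K$, the rules for $\bT$ with the weight $w'$, together with \eqref{w}, give
\[
\int w'd\mu\le C\int\alpha w'dA+CY+O(1).
\]
By dominated convergence, $\int e^{-2\rho|\zeta-z|}w'(z)\,dA(z)\le Cw'(\zeta)$ for large $|\zeta|$. Hence $\int\beta w'dA\le C\int w'd\mu+O(1)$ and $\int\gamma w'dA\le CY+O(1)$. Integrating \eqref{local}, with a small fixed $\epsilon$, we conclude that
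\[
\int w'd\mu\le CY+O(1)\le C\varepsilon\mathcal T+O(1).
\]
Where $|x|>\varepsilon|z|$ we have $w(z)\le w(iy)e^{-(a-\eta)\varepsilon^2|z|/2}$. So $\sum_{l\in\Z}w(z+l)\le2\sum_{l\in\Z}w'(z+l)$ for large $|y|$. Since $\varpi_B$ is periodic, it follows that $\|\log|\varpi_B|\|\le C\int w'd\mu+O(1)$, where the norm refers to $w$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{small}
\|\log|\varpi_B|\|=o(\mathcal T)\qquad(\delta\to0).
\end{equation}

\subsection*{Step 4: Nochka weights}
Nochka weights were combined with Casorati determinants in \cite{CK}. We need the following case of Nochka's theorem; see \cite{N}. Given $2n+1$ non-zero vectors in $\C^{d+1}$, $1\le d\le n$, any $n+1$ of which span, there are $\omega_j>0$ such that
\[
\sum_j\omega_j=d+1+\tilde\omega d,\qquad\frac{d+1}{2n-d+1}\le\tilde\omega\le1.
\]
Moreover, for any set $R$ of $n+1$ indices and any $x_j\ge0$, some basis $B\subset R$ has $\sum_R\omega_jx_j\le\sum_Bx_j$. This applies to our family, by evaluating at a generic point the coordinates of the $h_j$ in the basis $B_0$.

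Let $\varphi_j^*=\min_{0\le l\le d}\varphi_j^{[l]}$ and $W=\sum_{l=0}^dU^{[l]}-\log|C_{B_0}|$. Expanding the determinant gives $\sum_B\varphi_j^*\le W-\log|\varpi_B|+O(1)$ for each basis $B$. Also $\prod_Bh_j$ divides $C_B$. At each point at most $n$ of the $h_j$ vanish, and all but $n$ of the $\varphi_j$ are $O(1)$. Thus
\begin{align*}
\sum_j\omega_j\varphi_j^*&\le W+\sum_B\bigl|\log|\varpi_B|\bigr|+O(1),\\
\sum_j\omega_j\dv h_j&\le\dv C_{B_0}+\sum_B|\dv\varpi_B|.
\end{align*}
Here $\|W\|<\infty$, because $W=\sum_l\varphi_1^{[l]}-\log|g|$ with $g\in K$. Integrate the first inequality against $\nu$ and the second against $w$, and add. By \eqref{JL}, \eqref{w} and \eqref{small},
\[
\sum_j\omega_j\bigl(\langle\varphi_j^*\rangle+\bN(1/h_j)\bigr)\le\sum_{l=0}^de^{\rho l}\,\mathcal T+o(\mathcal T)\le(d+1)(1+\rho d)\mathcal T+o(\mathcal T).
\]
By \eqref{JL} and \eqref{fmt},
\[
\langle\varphi_j-\varphi_j^*\rangle\le\sum_{0\le l<d}\bigl\langle|\overline\varphi_j-\varphi_j|^{[l]}\bigr\rangle\le9\rho d\,\mathcal T+O(1).
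\]
Hence $(1-9\rho d)\sum\omega_j\le(d+1)(1+\rho d)$, and so $\tilde\omega\le19\rho(d+1)$. Since $\tilde\omega\ge(d+1)/(2n)$, this gives $\rho\ge1/(38n)$, a contradiction. \qed

\section{The proofs of Theorems \ref{main} and \ref{inv}}\label{pfmain}

Put $h_j=H_j(f)$ and $\kappa_n=\min_{3\le q\le2n+1}\kappa(q)$. Every subfamily has rank at most $n+1$. After its common zeros are removed, it defines a curve with characteristic at most $T_f(r)+O(1)$.

\medskip\noindent\emph{Proof of Theorem \ref{main}.} If the family has rank one, then $f$ is periodic. Otherwise it is not connected, by Theorem \ref{A}. Apply Lemma \ref{split} to a component $J$ and to its complement. The values of $h$ then lie in a complex vector space of dimension
\[
(|J|-p+1)+(n+p-|J|-p+1)=n+2-p.
\]
This proves (i).

For (ii), let $J$ be a component, so that $|J|\ge p$. If $|J|=p$, it has rank one by Lemma \ref{split}. If $|J|>p$, then $\min_{j\in J}\ord_zh_j$ is periodic in $z$ by hypothesis. Removing the common zeros therefore preserves forward invariance, and $J$ has rank one by Theorem \ref{A}. We finish with Green's count \cite{G}. There are at most $(n+p)/p$ components, so the whole family has rank at most $[n/p]+1$. \qed

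\medskip\noindent\emph{Proof of Theorem \ref{inv}.} A circuit has at most $n+2$ elements. If it had three or more, no quotient of two of its members would be periodic, contrary to Theorem \ref{B}. So every component has rank one, and the same count applies. \qed

\begin{thebibliography}{99}

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{CK} T. B. Cao and R. Korhonen, \emph{A new version of the second main theorem for meromorphic mappings intersecting hyperplanes in several complex variables}, J. Math. Anal. Appl. \textbf{444} (2016), 1114--1132.

\bibitem{DS} H. Davenport and A. Schinzel, \emph{A combinatorial problem connected with differential equations}, Amer. J. Math. \textbf{87} (1965), 684--694.

\bibitem{ES} A. Eremenko and M. Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. \textbf{3} (1992), 109--129.

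\bibitem{EI} R. J. Evans and I. M. Isaacs, \emph{Generalized Vandermonde determinants and roots of unity of prime order}, Proc. Amer. Math. Soc. \textbf{58} (1976), 51--54.

\bibitem{F72} H. Fujimoto, \emph{Extensions of the big Picard's theorem}, T\^ohoku Math. J. \textbf{24} (1972), 415--422.

\bibitem{F75} H. Fujimoto, \emph{The uniqueness problem of meromorphic maps into the complex projective space}, Nagoya Math. J. \textbf{58} (1975), 1--23.

\bibitem{G} M. L. Green, \emph{Holomorphic maps into complex projective space omitting hyperplanes}, Trans. Amer. Math. Soc. \textbf{169} (1972), 89--103.

\bibitem{HKT} R. Halburd, R. Korhonen and K. Tohge, \emph{Holomorphic curves with shift-invariant hyperplane preimages}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4267--4298. Numbering as in arXiv:0903.3236.

\bibitem{KLT} R. Korhonen, N. Li and K. Tohge, \emph{Difference analogue of Cartan's second main theorem for slowly moving periodic targets}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 523--549.

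\bibitem{NS} D. J. Newman and M. Slater, \emph{Waring's problem for the ring of polynomials}, J. Number Theory \textbf{11} (1979), 477--487.

\bibitem{N} J. Noguchi, \emph{A note on entire pseudo-holomorphic curves and the proof of Cartan--Nochka's theorem}, Kodai Math. J. \textbf{28} (2005), 336--346.

\bibitem{O} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{P} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{ZK} J. Zheng and R. Korhonen, \emph{Studies of differences from the point of view of Nevanlinna theory}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4285--4318.

\end{thebibliography}

\end{document}
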